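\documentclass[aps,nofootinbib,amsmath,amssymb]{revtex4}

\def\eq#1{{Eq.~(\ref{#1})}}
\newcommand{\as}{\alpha_s}
\newcommand{\bas}{{\bar\alpha}_s}
\newcommand{\bam}{{\bar\alpha}_\mu}
\newcommand{\bc}{{\bar\chi}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Solution of the BFKL Equation at All Orders and Resummation of
  Running-Coupling Corrections to the $\gamma^*\gamma^*$ Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We obtain explicit expressions for the Green function and the
  eigenfunctions of the forward BFKL equation in QCD to all orders in
  the coupling, in terms of the beta function and the projection of
  the kernel onto powers of momentum. We prove that the eigenfunctions
  are complete and orthogonal and that the non-Regge corrections
  exponentiate, and we work out the solution through N$^4$LO. We also
  derive a $\gamma^*\gamma^*$ cross section which is accurate at NLO
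  and resums the powers of $\as^2 Y$ using only known ingredients,
  along with a convergent representation of the cross section at any
  order.
\end{abstract}

\maketitle

\section{Introduction}

When two small color-neutral objects collide at high energy, the
smallness of the strong coupling is compensated by the large rapidity
interval $Y\sim\ln s$. In the dilute regime the resulting logarithms
are summed by the Balitsky--Fadin--Kuraev--Lipatov (BFKL) equation
\cite{BFKL}. Its kernel in QCD is known at the leading and
next-to-leading orders (LO and NLO) \cite{NLO}, and parts of the
next-to-next-to-leading order (NNLO) kernel are now available
\cite{Brunello,Chen}. To use a higher-order kernel one also has to
solve the equation. This is nontrivial, because the running of the
coupling breaks the scale invariance on which the LO solution rests.

The running is known to produce non-Regge terms, starting with
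$\as^5Y^3$ \cite{KM}. For a kernel equal to the one-loop coupling
times a scale-invariant operator, Ciafaloni, Colferai, Salam and
Sta\'sto \cite{CCSS} recognized these terms as a semiclassical
expansion and summed the leading ones. More general kernels can be
brought to that form iteratively by the $\omega$-expansion
\cite{CCS}. Other approaches include the Borel transform of the
running-coupling LO equation \cite{ARS}, the operator method of
\cite{BF,Marzani}, which gives the dual anomalous dimension order by
order, and the solution of the NLO equation by characteristics
\cite{Grabovsky}. An approximate Green function for a resummed
running-coupling kernel was recently proposed in \cite{KLNS}.

The work closest to ours is that of Chirilli and Kovchegov, who
constructed the eigenfunctions of the full kernel and the Green
function at NLO \cite{CK1} and at NNLO \cite{CK2}. In \cite{CK2} they
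also assembled the NLO $\gamma^*\gamma^*$ cross section from the
impact factor of \cite{BC}. Their method requires a new ansatz and a
new check of completeness at each order, and to our knowledge it has
not been carried beyond NNLO. They suggested, without a proof, that
the non-Regge terms of their solution may exponentiate and that the
cross section keeps its form at all orders. Their eigenfunctions have
poles at the LO saddle point $\nu=0$ (see also \cite{PFP}), and so
does their NNLO eigenvalue.

In this paper we solve the problem at all orders at once, for a
general Hermitian kernel and a general beta function. We do this first
in the usual counting
\begin{align}\label{counting}
  \as Y\sim 1,
\end{align}
where N$^N$LO means relative order $\as^N$. We then sum the terms
which are not small for $\as^2Y\sim1$. The first of them is of order
one already at $Y\sim\as^{-5/3}$, so that no finite order in the
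counting \eqref{counting} is sufficient there. Our main tool is the
connected-graph expansion for Weyl symbols, developed in quantum
mechanics by Osborn and Molzahn \cite{OM}. We do not calculate the
unknown parts of the kernel or of the impact factors: as in
\cite{CK2}, they enter as input. The resummed cross section does not
need them.

The paper is structured in the following way. In
Sec.~\ref{sec:kernel} we state our assumptions and fix the imaginary
part of the kernel's projection at every order. The all-order Green
function is found in Sec.~\ref{sec:green} and is given by
Eqs.~\eqref{S} and \eqref{G}. Its N$^4$LO form is \eq{N4LO} and its
resummed form is \eq{resum}. The eigenfunctions \eqref{H} are
constructed in Sec.~\ref{sec:eig}. Section~\ref{sec:gg} deals with
$\gamma^*\gamma^*$ scattering, with the results in
Eqs.~\eqref{sigres} and \eqref{sigconv}. We conclude in
Sec.~\ref{sec:concl}.

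\section{The BFKL Kernel at Arbitrary Order}
\label{sec:kernel}

We consider the forward equation
\begin{align}\label{BFKL}
  \pd_Y G(\vec k,\vec k',Y)=\int d^2q\,K(\vec k,\vec q)\,
  G(\vec q,\vec k',Y),\qquad
  G(\vec k,\vec k',0)=\delta^2(\vec k-\vec k'),
\end{align}
understood beyond NLO as the linear single-ladder evolution defined in
Sec.~IV\,A of \cite{CK2}. Let $t=\ln(k^2/\mu^2)$, $t'=\ln(k'^2/\mu^2)$
and $a(t)=\bas(k^2)=\as(k^2)N_c/\pi$, with $\bam=a(0)$ and
\begin{align}\label{beta}
  \pd_t a=-\beta_2a^2+\beta_3a^3+\beta_4a^4+\ldots,\qquad
  \beta_2=\frac{11N_c-2N_f}{12N_c}>0 .
\end{align}
We write $G=(\pi kk')^{-1}\sum_ne^{in(\phi_k-\phi_{k'})}G_n(t,t',Y)$
and decompose $K$ in the same way. Then $G_n=e^{YK_n}$ as an operator
on functions of $t$. Each $n$ is treated separately, and we mostly
suppress this label.

We make the following assumptions, which hold at LO and NLO.
\begin{itemize}
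\item[(i)] As in \cite{CK1,CK2}, the kernel $K_n(t,t')$ is real,
  symmetric and renormalization-group invariant, and the quarks are
  massless. Its projection onto powers of momentum is then
  \begin{align}\label{proj}
    K\,e^{i\nu t}=(\chi+i\delta)\,e^{i\nu t},\qquad
    \chi=\sum_{m\ge0}a(t)^{m+1}\chi_m(\nu),\qquad
    \delta=\sum_{m\ge0}a(t)^{m+1}\delta_m(\nu),
  \end{align}
  where $\chi_m$ are real and even and $\delta_m$ are real and odd.
\item[(ii)] The coefficients are analytic for $|{\rm Im}\,\nu|<1/2$
  and grow at most as a power of $\ln|\nu|$ in any narrower strip.
\end{itemize}
The LO eigenvalue is
$\chi_0=2\psi(1)-\psi(\frac{1+|n|}{2}+i\nu)-\psi(\frac{1+|n|}{2}-i\nu)$.
A prime on a function of $\nu$ denotes $\pd_\nu$. Since
$\chi_0'=-4\nu\sum_{j\ge0}x_j/(x_j^2+\nu^2)^2$ with
$x_j=j+\frac{1+|n|}{2}$, the only real zero of $\chi_0'$ is a simple
one at $\nu=0$. Unless convergence is stated explicitly, all series in
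the coupling are formal power series.

The Weyl symbol $f(t,\nu)$ of an operator $\hat f$ is defined by
\begin{align}\label{weyl}
  \hat f(t,t')=\int\frac{d\nu}{2\pi}\,e^{i\nu(t-t')}
  f\Big(\frac{t+t'}{2},\nu\Big).
\end{align}
The midpoint corresponds to the scale $kk'$. Expanding $f$ around $t$
and trading each power of $t-t'$ for $i\pd_\nu$ gives
\begin{align}\label{left}
  e^{i\nu(t-t')}f\Big(\frac{t+t'}{2},\nu\Big)
  =e^{i\nu(t-t')}\,e^{-\frac i2\pd_t\pd_\nu}f(t,\nu)+\pd_\nu(\ldots),
  \qquad
  \hat f\,e^{i\nu t}=e^{i\nu t}\,e^{-\frac i2\pd_t\pd_\nu}f .
\end{align}
The symbol of a product of operators is the star product \cite{Moyal}
\begin{align}\label{star}
  f_1\star f_2=e^{\frac i2P_{12}}f_1(t_1,\nu_1)\,f_2(t_2,\nu_2),\qquad
  P_{jl}=\pd_{t_j}\pd_{\nu_l}-\pd_{\nu_j}\pd_{t_l},
\end{align}
where all arguments are set to $(t,\nu)$ after differentiation. At
each order in $\bam$ our symbols are polynomials in $t$, so the
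expansions in Eqs.~\eqref{left} and \eqref{star} terminate.

The symbol $\Omega$ of a real symmetric kernel is real and even in
$\nu$. Comparing Eqs.~\eqref{proj} and \eqref{left} we find
$\chi=\cos(\frac12\pd_t\pd_\nu)\Omega$ and
$\delta=-\sin(\frac12\pd_t\pd_\nu)\Omega$. Each $\pd_t$ raises the
order in $a$, so these relations can be inverted:
\begin{align}\label{Omega}
  \Omega=\sec\Big(\frac{\pd_t\pd_\nu}{2}\Big)\chi
  \equiv\sum_{m\ge0}a^{m+1}\omega_m(\nu),\qquad
  \delta=-\tan\Big(\frac{\pd_t\pd_\nu}{2}\Big)\chi .
\end{align}
Thus $\omega_0=\chi_0$, $\omega_1=\chi_1$, $\delta_0=0$,
$\delta_1=\beta_2\chi_0'/2$, and
\begin{align}
  \omega_2&=\chi_2+\tfrac14\beta_2^2\chi_0'',&
  \delta_2&=\beta_2\chi_1'-\tfrac12\beta_3\chi_0',\notag\\
  \omega_3&=\chi_3+\tfrac34\beta_2^2\chi_1''
  -\tfrac58\beta_2\beta_3\chi_0'',&
  \delta_3&=\tfrac32\beta_2\chi_2'-\beta_3\chi_1'
  -\tfrac12\beta_4\chi_0'+\tfrac14\beta_2^3\chi_0''' .
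\end{align}
The value of $\delta_2$ agrees with \cite{CK1,CK2}; the link between
operator ordering and the symmetry of the kernel was also used in
\cite{Marzani}. Equation~\eqref{Omega} determines every $\delta_m$
from lower-order data.

\section{Solving the All-Order BFKL Equation}
\label{sec:green}

\subsection{General Form of the Solution}

By \eq{star} the symbol $g$ of $e^{YK}$ obeys $\pd_Yg=\Omega\star g$
and equals
\begin{align}\label{g}
  g=\sum_{r\ge0}\frac{Y^r}{r!}\,\Omega^{\star r},\qquad
  \Omega^{\star r}=\prod_{j<l}e^{\frac i2P_{jl}}\,
  \Omega_1\cdots\Omega_r,
\end{align}
with $\Omega_j=\Omega(t_j,\nu_j)$. Following \cite{OM}, we expand the
exponentials and draw a vertex for each $\Omega_j$ and a line joining
$j$ and $l$ for each $P_{jl}$. This gives a sum over all graphs with
$r$ labeled vertices and any number $e_{jl}\ge0$ of lines between each
pair.

The value of a graph is the product of the values of its connected
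components. The value of a component depends on its labels only
through their relative order. There are $r!/\prod_s(s!)^{n_s}n_s!$
ways to split $r$ labels into $n_s$ groups of size $s$, $s=1,2,\ldots$,
and the sum over all $n_s$ therefore yields $g=e^S$ with
\begin{align}\label{S}
  S=\sum_{r\ge1}\frac{Y^r}{r!}\sum_{\{e_{jl}\}\ {\rm connected}}\
  \prod_{j<l}\frac{1}{e_{jl}!}\Big(\frac{iP_{jl}}{2}\Big)^{e_{jl}}\,
  \Omega_1\cdots\Omega_r .
\end{align}

Let us now count powers of the coupling. Each vertex carries at least
one power of $a$. So does each line, since it contains one $\pd_t$.
A graph with $r$ vertices and $M$ lines therefore starts at order
\begin{align}\label{count}
  a^{r+M}Y^r=a^My^r=a^{\ell-1}(a^2Y)^r,\qquad y\equiv aY,
\end{align}
where $\ell=M-r+1$ is its number of loops, which is non-negative for a
connected graph. The relabeling $j\to r+1-j$ reverses the sign of
every line, so graphs with odd $M$ cancel. Hence at order $a^N$ and
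fixed $y$ only finitely many graphs contribute to $S$, namely those
with even $M\le N$ and $r\le M+1$. Their sum is a polynomial in $y$ of
degree at most $2\lfloor N/2\rfloor+1$. Its coefficients are
polynomials in the $\chi_m$ and their derivatives, and are real, even
and regular for all real $\nu$.

We arrive at the solution of \eq{BFKL},
\begin{align}\label{G}
  G(\vec k,\vec k',Y)=\sum_{n=-\infty}^\infty e^{in(\phi_k-\phi_{k'})}
  \int\limits_{-\infty}^\infty\frac{d\nu}{2\pi^2kk'}
  \Big(\frac{k^2}{k'^2}\Big)^{i\nu}e^{S}\,\Big|_{a=\bas(kk')} .
\end{align}
The bound on the degree of $S$ proves the exponentiation suggested in
\cite{CK2}. For example, $S$ contains no term $a^{2j}y^{3j}$ with
$j>1$, so all such terms in $g\,e^{-Y\Omega}$ come from the
exponential of the single NNLO term $a^2y^3=a^5Y^3$.

\subsection{The Solution through N$^4$LO}

There is one two-line graph with two vertices, $P_{12}^2$. The three
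two-line graphs with three vertices, $P_{12}P_{13}$, $P_{12}P_{23}$
and $P_{13}P_{23}$, are equal up to the signs $+,-,+$. The four-line
graphs are evaluated at lowest order in Appendix~B. With subscripts on
$\Omega$ denoting derivatives, we obtain at fixed $y$
\begin{align}\label{N4LO}
  S={}&Y\Omega-\frac{Y^2}{8}\big(\Omega_{tt}\Omega_{\nu\nu}
  -\Omega_{t\nu}^2\big)
  -\frac{Y^3}{24}\big(\Omega_{tt}\Omega_\nu^2
  -2\Omega_t\Omega_\nu\Omega_{t\nu}+\Omega_{\nu\nu}\Omega_t^2\big)
  +(\beta_2a)^4\,W+{\cal O}(a^5),
\end{align}
where
\begin{align}\label{W}
  W={}&\frac{y^2}{32}\big(2\chi_0\chi_0''''-2\chi_0'\chi_0'''
  +\chi_0''^2\big)
  +\frac{y^3}{96}\big(5\chi_0^2\chi_0''''-6\chi_0\chi_0'\chi_0'''
  +30\chi_0\chi_0''^2-16\chi_0'^2\chi_0''\big)\notag\\
  &+\frac{y^4}{192}\big(2\chi_0^3\chi_0''''-2\chi_0^2\chi_0'\chi_0'''
  +22\chi_0^2\chi_0''^2-4\chi_0\chi_0'^2\chi_0''-3\chi_0'^4\big)
  +\frac{y^5}{1920}\big(\chi_0^4\chi_0''''+20\chi_0^3\chi_0''^2\big).
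\end{align}
In particular, inserting Eqs.~\eqref{beta} and \eqref{Omega}, the
N$^3$LO exponent is
\begin{align}\label{N3LO}
  S={}&y\,(\chi_0+a\chi_1+a^2\omega_2)
  +a^2\beta_2^2\Big[\frac{y^2}{8}(\chi_0'^2-2\chi_0\chi_0'')
  -\frac{y^3}{24}\chi_0^2\chi_0''\Big]\notag\\
  &+a^3y\,\omega_3-\frac{a^3y^2}{8}\Big[2\beta_2^2(\chi_0\chi_1''
  +3\chi_1\chi_0''-2\chi_0'\chi_1')
  +\beta_2\beta_3(2\chi_0'^2-5\chi_0\chi_0'')\Big]\notag\\
  &-\frac{a^3y^3}{24}\Big[\beta_2^2(\chi_0^2\chi_1''
  +4\chi_0\chi_1\chi_0''-2\chi_0\chi_0'\chi_1'+2\chi_1\chi_0'^2)
  -\beta_2\beta_3(\chi_0\chi_0'^2+2\chi_0^2\chi_0'')\Big]
  +{\cal O}(a^4).
\end{align}
The first line reproduces the NNLO Green function of \cite{CK2}. The
term $\beta_2^2a^2y\chi_0''/4$ found there is contained in $\omega_2$.

\subsection{Resumming the Powers of $\as^2Y$}
\label{sec:resum}

Now let us keep
\begin{align}
  \zeta=\beta_2\,a^2\,Y
\end{align}
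fixed. By \eq{count}, $S$ is a series in $a$ starting at $1/a$. A
graph with $\ell$ loops starts at $a^{\ell-1}$, and each factor of
$\omega_m$ or $\beta_{m+2}$ costs a further $a^m$. The terms which
survive as $a\to0$ are therefore the tree graphs, to first order in
$\chi_1$ and $\beta_3$, and the one-loop graphs at lowest order. We
sum them in Appendix~A.

To state the result, define $p(\zeta,\nu)$ as the solution, vanishing
at $\zeta=0$, of
\begin{align}\label{p}
  \int\limits_{-p}^{p}dq\,\chi_0(\nu+iq)=\zeta\,\bc^2,\qquad
  \chi_\pm=\chi_0(\nu\pm ip),\qquad \bc=\frac{\chi_++\chi_-}{2}.
\end{align}
Then $g=g_{\rm res}\,[1+{\cal O}(a\zeta)]$, where
\begin{align}\label{resum}
  g_{\rm res}=\sqrt{\frac{\chi_+\chi_-}{\bc^2\,(1-\zeta\,\pd_p\bc)}}\;
  \exp\Bigg\{\frac{2(\zeta\bc-p)}{\beta_2a}
  +\frac{1}{\beta_2}\int\limits_{-p}^{p}dq
  \left[\frac{\chi_1(\nu+iq)}{\chi_0(\nu+iq)}
  +\frac{\beta_3}{\beta_2}\ln\frac{\chi_0(\nu+iq)}{\bc}\right]\Bigg\}.
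\end{align}
Here ${\cal O}(a\zeta)$ means $a\zeta$ times a power series in $a$ and
$\zeta$. The factor of $\zeta$ is present because $S=0$ at $Y=0$.
Equation~\eqref{resum} contains all terms $a^{2r-1}Y^r$ and
$a^{2r}Y^r$ of the exponent, whatever the kernel is beyond NLO.

The zeros of $\chi_0$ cause no singularities. To see this, put
$p=\chi_0(\nu)\,w$ and rescale $q$ likewise. The ratio
$\chi_0(\nu+i\chi_0(\nu)w)/\chi_0(\nu)$ is analytic and equals one at
$w=0$, and \eq{p} takes the form $2w+{\cal O}(w^3)=\zeta$. By the
implicit function theorem, $w$ and all the functions in \eq{resum}
have convergent expansions at small $\zeta$, uniformly on any bounded
interval of $\nu$.

At $\nu=0$ the first term in the exponent coincides with the
saddle-point exponent in Eq.~(44) of \cite{CCSS}, and the ratio
$\chi_1/\chi_0$ is familiar from the $\omega$-expansion \cite{CCS}. As
a check, expanding \eq{resum} to order $\zeta^3$ gives the $a^2y^2$,
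$a^2y^3$ and $a^3y^3$ terms of \eq{N3LO}, which were found
independently from the graphs.

\section{Eigenfunctions and Eigenvalues of the All-Order BFKL Kernel}
\label{sec:eig}

In \cite{CK1,CK2} the Green function is built from the eigenfunctions.
We go in the opposite direction, which makes completeness automatic.
Define $\Delta$ and $c_j$ by
\begin{align}\label{Delta}
  \Delta(\nu)=\Omega(0,\nu)=\sum_{m\ge0}\bam^{m+1}\omega_m(\nu),\qquad
  e^{S(t,\nu,Y)-Y\Delta(\nu)}=\sum_{j\ge0}Y^jc_j(t,\nu).
\end{align}
The $c_j$ are real and even in $\nu$, with $c_0=1$ and
$c_j={\cal O}(\bam^{j+1})$ for $j\ge1$. By Sec.~\ref{sec:green}, at
each order in the counting \eqref{counting} the last sum is a
polynomial in $Y$ and $t$.

The powers of $Y$ can be removed by integration by parts, since
\begin{align}\label{D}
  e^{Y\Delta}\,(Y-D)f=\pd_\nu\Big(\frac{e^{Y\Delta}f}{\Delta'}\Big),
  \qquad Df\equiv-\pd_\nu\Big(\frac{f}{\Delta'}\Big).
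\end{align}
Let $C$ be the real axis with a small detour around $\nu=0$. The
integrand of \eq{G} is analytic there, so we may move the contour to
$C$, on either side of the origin. Applying \eq{D} repeatedly we get,
as distributions in $t-t'$,
\begin{align}\label{rho}
  G_n(t,t',Y)=\int_C\frac{d\nu}{2\pi}\,e^{Y\Delta}\rho_\nu(t,t'),\qquad
  \rho_\nu(t,t')=\sum_{j\ge0}D^j\Big[e^{i\nu(t-t')}
  c_j\Big(\frac{t+t'}{2},\nu\Big)\Big].
\end{align}
Like $Y$, the operator $D$ counts as $1/\bam$. Hence
$\rho_\nu=e^{i\nu(t-t')}[1+{\cal O}(\bam)]$, where each order in the
bracket is a polynomial in $t$ and $t'$. For real $\nu\neq0$ we have
$\rho_\nu(t,t')^*=\rho_\nu(t',t)=\rho_{-\nu}(t,t')$.

We first show that $\rho_\nu$ is an eigenfunction in $t$. Introduce
the map $R[\sum_jY^jf_j]=\sum_jD^jf_j$. From $D(\Delta'f)=-\pd_\nu f$
and $D^j(\Delta f)=\Delta D^jf-jD^{j-1}f$ it follows that
\begin{align}\label{R}
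  R[(\pd_\nu+Y\Delta')f]=0,\qquad R[(\pd_Y+\Delta)f]=\Delta\,R[f].
\end{align}
By definition $\rho_\nu$ is the image under $R$ of $e^{-Y\Delta}$
times the integrand of \eq{weyl} for the symbol $g$. The first
identity in \eqref{R} says that a total $\nu$-derivative in this
integrand does not affect the result. Therefore \eq{left} gives
\begin{align}
  \rho_\nu=R[f],\qquad f=e^{-Y\Delta}\,e^{-i\nu t'}\,e^{YK}e^{i\nu t}.
\end{align}
This $f$ obeys $Kf=(\pd_Y+\Delta)f$. The kernel acts only on $t$ and
commutes with $R$, so the second identity in \eqref{R} yields
\begin{align}\label{eigen}
  K\rho_\nu=\Delta(\nu)\,\rho_\nu .
\end{align}

Next we show that $\rho_\nu$ factorizes. Suppose a solution of
\eq{eigen} with real $\nu\ne0$ equals $e^{i\nu t}$ times a series in
$\bam$ with polynomial coefficients. Its lowest nonzero coefficient
$P(t)$ must obey $[\chi_0(\nu-i\pd_t)-\chi_0(\nu)]P=0$. As
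$\chi_0'(\nu)\neq0$, this operator lowers the degree of a non-constant
polynomial by exactly one, so $P$ is a constant. A solution of this
type which vanishes at $t=0$ is thus zero. Applying this to
$\rho_\nu(t,t')-\rho_\nu(t,0)\rho_\nu(0,t')/\rho_\nu(0,0)$ we conclude
that $\rho_\nu(t,t')=h_\nu(t)\,h_{-\nu}(t')$, where
$h_\nu(t)=\rho_\nu(t,0)/\sqrt{\rho_\nu(0,0)}$ and
$h_{-\nu}=h_\nu^*$. The factorization extends to $C$ by analyticity.
The eigenfunctions of the BFKL kernel are then
\begin{align}\label{H}
  H_{n,\nu}(\vec k)=\frac{e^{in\phi_k}}{k}\,h_\nu(t),\qquad
  h_\nu(t)=\frac{\sum_{j\ge0}D^j\big[e^{i\nu t}\,c_j(t/2,\nu)\big]}
  {\sqrt{\sum_{j\ge0}D^jc_j(0,\nu)}} .
\end{align}

Setting $Y=0$ in \eq{rho} gives the completeness relation
\begin{align}\label{compl}
  \int_C\frac{d\nu}{2\pi}\,h_\nu(t)\,h_{-\nu}(t')=\delta(t-t').
\end{align}
To prove orthogonality, consider the operator $V$ which maps
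$e^{i\nu t}$ to $h_\nu(t)$. In the $\nu$-representation $t=i\pd_\nu$,
so each order of $V$ is a differential operator acting on smooth
functions with compact support away from $\nu=0$. On these functions
\eq{compl} reads $VV^\dagger=1$. Since $V=1+{\cal O}(\bam)$ is
invertible as a power series, $V^\dagger V=1$ as well. Thus, for real
$\nu,\nu'\ne0$,
\begin{align}\label{ortho}
  \int d^2k\,H_{n,\nu}(\vec k)\,H^*_{n',\nu'}(\vec k)
  =2\pi^2\,\delta_{nn'}\,\delta(\nu-\nu').
\end{align}

We have shown that \eq{H} gives a complete and orthogonal set of
eigenfunctions at every order, with the eigenvalues \eqref{Delta}. At
NLO only $c_1=-\beta_2\bam^2\chi_0t$ is needed, and
\begin{align}
  h_\nu(t)=e^{i\nu t}\left\{1+\frac{\bam\beta_2}{2}
  \left[i\,\frac{\chi_0}{\chi_0'}\,t^2
  +\Big(\frac{\chi_0}{\chi_0'}\Big)'t\right]\right\}
\end{align}
is the result of \cite{CK1}. At NNLO our eigenvalue differs from that
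of \cite{CK2} by a reparametrization of $\nu$, a freedom noted there.
The choice made in \cite{CK2} gives the eigenvalue a fourth-order pole
at $\nu=0$, while \eq{Delta} is regular at every order. The poles of
the eigenfunctions cannot be removed, as we will see below.

\section{$\gamma^*\gamma^*$ Scattering Cross Section at Higher Orders}
\label{sec:gg}

\subsection{General Form of the Cross Section}

For longitudinal or polarization-averaged transverse photons only
$n=0$ contributes. With $t_i=\ln(Q_i^2/\mu^2)$ and $Y=\ln(s/Q_1Q_2)$
we write
\begin{align}\label{fact}
  \sigma=\frac{2\pi}{Q_1Q_2}\int dt\,dt'\,\varphi_1(t-t_1)\,
  G_0(t,t',Y)\,\varphi_2(t'-t_2),\qquad
  \Phi_i(\nu)=\int dx\,e^{i\nu x}\varphi_i(x).
\end{align}
Beyond NLO we take \eq{fact} as the definition of the single-ladder
cross section. The $\Phi_i$ are energy-independent series in
$\as(Q_i^2)$. We assume that their coefficients, like the LO photon
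impact factor, are analytic for $|{\rm Im}\,\nu|<1/2$ and decrease
exponentially in narrower strips. In the notation of \cite{CK2},
\begin{align}\label{Phi}
  \Phi_i(\nu)=\pi\sqrt{\frac{2(N_c^2-1)}{N_c^2}}\,
  \Big(\sum_fe_f^2\Big)\,\as(Q_i^2)
  \left[1+\bas(Q_i^2)\Big(\frac{{\rm Re}\,F(\nu)}{2}
  +i\beta_2\pd_\nu\Big)\right]\tilde I_i(\nu)
\end{align}
at NLO. Here $\tilde I_i$ is the LO+NLO impact factor of \cite{BC}
contracted with the polarization vectors, and $F$ is the NLO
correction to dipole--dipole scattering. Nothing below depends on the
form of these NLO terms, which is discussed further in
\cite{Costa,IMP}.

Inserting \eq{rho} into \eq{fact} yields
\begin{align}\label{sigH}
  \sigma=\frac{1}{Q_1Q_2}\int_Cd\nu\,e^{Y\Delta(\nu)}I_1(\nu)\,
  I_2(-\nu),\qquad I_i(\nu)=\int dt\,\varphi_i(t-t_i)\,h_\nu(t).
\end{align}
Given \eq{fact}, the form anticipated in \cite{CK2} thus holds at all
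orders, on a contour which avoids $\nu=0$. A form without poles
follows from \eq{G}. Expanding $g$ around $(t_1+t_2)/2$ we get
\begin{align}\label{sigall}
  \sigma=\frac{1}{Q_1Q_2}\int\limits_{-\infty}^\infty d\nu
  \Big(\frac{Q_1^2}{Q_2^2}\Big)^{i\nu}
  \Phi_1\Big(\nu-\frac i2\pd_t\Big)\,
  \Phi_2\Big(-\nu-\frac i2\pd_t\Big)\,e^S\,\Big|_{a=\bas(Q_1Q_2)},
\end{align}
where $\pd_t$ acts on $e^S$ only. At N$^N$LO at most $N$ such
derivatives contribute.

We can now see why the poles in \eq{sigH} are unavoidable. By
\eq{N3LO}, the NNLO integrand of \eq{sigall} is $e^{y\chi_0}$ times a
cubic polynomial in $y$, whose leading coefficient is nonzero at
$\nu=0$. Its integral grows as $y^{5/2}e^{y\chi_0(0)}$. On the other
hand, the NNLO integrand of any expression of the type \eqref{sigH} is
$e^{y\chi_0}$ times a quadratic polynomial. If its coefficients were
absolutely integrable on the real axis, the integral would be
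${\cal O}(y^2e^{y\chi_0(0)})$, a contradiction.

\subsection{The Resummed Cross Section}

At fixed $\zeta$ we have $\pd_tS=-2p+{\cal O}(a\zeta)$, by \eq{dS}
below, and all higher $t$-derivatives of $S$ are ${\cal O}(a\zeta)$.
To this accuracy $\pd_t$ in \eq{sigall} may be replaced by $-2p$. We
obtain
\begin{align}\label{sigres}
  \sigma=\frac{1}{Q_1Q_2}\int\limits_{-\infty}^\infty d\nu
  \Big(\frac{Q_1^2}{Q_2^2}\Big)^{i\nu}
  \Phi_1(\nu+ip)\,\Phi_2(-\nu+ip)\;g_{\rm res}\;
  \big[1+{\cal O}(a^2,\,a\zeta)\big],
\end{align}
with $a=\bas(Q_1Q_2)$ and with $p$, $g_{\rm res}$ and $\Phi_i$ given
by Eqs.~\eqref{p}, \eqref{resum} and \eqref{Phi}. As in
Sec.~\ref{sec:resum}, the error term refers to the double series of
the integrand in $a$ and $\zeta$.

For $\as Y\sim1$ the omitted terms are NNLO. There
$p\approx\zeta\chi_0/2$, and \eq{sigres} reduces to the NLO result of
\cite{CK2}. In particular, the term
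$\frac i2\beta_2a^2Y\chi_0(\tilde I_1'\tilde I_2-\tilde I_1\tilde I_2')$
in their forward amplitude is the first order in the shift $ip$. For
$\as^2Y\sim1$ the NLO exponent misses terms of order $1/\as$, whereas
the terms omitted in \eq{sigres} are of relative order $\as$. The
input is the same as at NLO, apart from the two-loop coefficient
$\beta_3$.

\subsection{A Convergent Representation}

The full series in $a$ should not be expected to converge. For
$\Omega=a\chi_0$ with one-loop running, \eq{moments} below gives at
$n=\nu=0$
\begin{align}
  \Omega\star\Omega=a^2\Big[\sum_{j\ge0}(\beta_2a/2)^{2j}\,
  |\chi_0^{(2j)}(0)|\Big]^2,
\end{align}
which diverges because $|\chi_0^{(2j)}(0)|\ge4^{j+1}(2j)!$ for
$j\ge1$. The series can nevertheless be summed up to power
corrections. To do so we extend the Borel-space approach of \cite{ARS}
to a general kernel, using the Laplace transform in the logarithm of
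the scale \cite{Grunberg}.

Truncate $\Omega$, $\Phi_i$ and the beta function at arbitrary finite
orders, and let $L=t+\ln(\mu^2/\Lambda^2)$ with $\Lambda$ of the order
of the QCD scale. As shown in Appendix~C,
\begin{align}\label{laplace}
  a^{m+1}=\int\limits_0^\infty du\,e^{-uL}A_m(u),\qquad
  \Omega=\int\limits_0^\infty du\,e^{-uL}B(u,\nu),\qquad
  B=\sum_mA_m(u)\,\omega_m(\nu),
\end{align}
with bounded $A_m$. (For one-loop running
$A_m=u^m/(m!\,\beta_2^{m+1})$.) Now $\pd_{t_l}$ becomes $-u_l$, and
the exponentials in \eq{g} become shifts of the $\nu_j$. This leads us
to define
\begin{align}\label{ghat}
  \hat g(U,\nu,Y)=\delta(U)+\sum_{r\ge1}\frac{Y^r}{r!}
  \int\limits_0^\infty d^ru\;\delta\Big(U-\sum_ju_j\Big)
  \prod_{j=1}^rB(u_j,\nu+iq_j),\qquad
  q_j=\frac12\Big(\sum_{l>j}u_l-\sum_{l<j}u_l\Big).
\end{align}
Since $|q_j|\le U/2$, for $U\le u_0<1$ all the arguments stay inside
the strip of analyticity. There $|B|\le b(\nu)$, where $b$ grows at
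most as a power of $\ln|\nu|$. The $r$-th term is then bounded by
$(bY)^rU^{r-1}/[r!(r-1)!]$. The sum converges absolutely for every
$Y$, and
\begin{align}\label{bound}
  |\hat g-\delta(U)|\le bY\,e^{2\sqrt{bYU}} .
\end{align}
Separating the integral over $u_1$ shows that $\hat g$ is an exact
solution of the Laplace-transformed BFKL equation,
\begin{align}
  \pd_Y\hat g(U,\nu,Y)=\int\limits_0^Udu\,
  B\Big(u,\nu+i\,\frac{U-u}{2}\Big)\,
  \hat g\Big(U-u,\nu-\frac{iu}{2},Y\Big).
\end{align}
Here and below the delta function at the endpoint counts in full.

The cross section \eqref{sigall} is represented by the absolutely
convergent integral
\begin{align}\label{sigconv}
  \sigma_{u_0}=\frac{1}{Q_1Q_2}\int\limits_{-\infty}^\infty d\nu
  \Big(\frac{Q_1^2}{Q_2^2}\Big)^{i\nu}\int\limits_0^{u_0}dU
  \Big(\frac{\Lambda^2}{Q_1Q_2}\Big)^U
  \Phi_1\Big(\nu+\frac{iU}{2}\Big)\,
  \Phi_2\Big(-\nu+\frac{iU}{2}\Big)\,\hat g(U,\nu,Y)
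\end{align}
in the following sense, proved in Appendix~C. Let $0<u_0<1$ and
$L=\ln(Q_1Q_2/\Lambda^2)\to\infty$ at fixed $Q_1/Q_2$, and measure
cross sections in units of $a^2/(Q_1Q_2)$. At fixed $aY$, the
difference between $\sigma_{u_0}$ and the first $N$ orders of
\eq{sigall} is ${\cal O}(a^N)$ for every $N$. Moreover, raising $u_0$
to another value below one changes the result by at most
$(\Lambda^2/Q_1Q_2)^{u_0-o(1)}$, uniformly for $Y\le L^{2-\epsilon}$
with any fixed $\epsilon>0$.

\section{Conclusions}
\label{sec:concl}

We have extended the NNLO solution of \cite{CK2} to all orders. The
Green function is given by Eqs.~\eqref{S} and \eqref{G}, the
eigenfunctions by \eq{H} and the eigenvalues by \eq{Delta}. Each order
requires only a finite number of differentiations. The non-Regge terms
exponentiate, and they are the reason why the eigenfunctions must be
singular at $\nu=0$. For $\gamma^*\gamma^*$ scattering, \eq{sigres}
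adds to the NLO result all the terms which remain unsuppressed at
$\as^2Y\sim1$, and \eq{sigconv} sums the running-coupling series up to
power corrections.

These results concern the perturbative single-ladder evolution. The
functions $\chi_m$ with $m\ge2$ and the impact factors beyond NLO
still have to be calculated. We have not resummed the collinear poles
of the kernel \cite{CCS}. Nor have we included multiple-ladder
exchanges or the transition to the nonperturbative pomeron
\cite{CCSS}, either of which may become important before
$\as^2Y\sim1$ is reached. A comparison with data would have to address
these effects.

\section*{Appendix A: Summing the tree and one-loop graphs}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We use the phase-space Hamilton--Jacobi method \cite{Marinov,OM}. Let
$z=(t,\nu)$, and let $J$ be the antisymmetric matrix with
$J\nabla=(\pd_\nu,-\pd_t)$. The BFKL equation reads
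$\pd_Ye^S=\Omega(z+\frac i2J\nabla)\,e^S$, with $\nabla$ acting on
$e^S$ only. Attaching a factor $\hbar$ to each line gives
$S=\sum_\ell\hbar^{\ell-1}S^{(\ell)}(\hbar Y)$, where $S^{(\ell)}$ is
the sum of the $\ell$-loop graphs. The first two orders in $\hbar$ are
\begin{align}
  \pd_YS^{(0)}&=\Omega(z_+),&
  z_\pm&=z\pm\tfrac i2J\nabla S^{(0)},\label{HJ}\\
  \pd_YS^{(1)}&=v\cdot\nabla S^{(1)}+\tfrac12\nabla\cdot v,&
  v&=-\tfrac i2J\,(\nabla\Omega)(z_+).\label{transport}
\end{align}
With zero initial data these have unique power-series solutions in
$Y$.

Let $\Sigma$ be the Hessian matrix of $S^{(0)}$. Differentiating
\eq{HJ} we find
\begin{align}
  \pd_Yz_-=-\tfrac i2J\big(1-\tfrac i2\Sigma J\big)(\nabla\Omega)(z_+)
  =\big(1-\tfrac i2J\Sigma\big)v=(v\cdot\nabla)z_- .
\end{align}
Thus $z_-$ is constant along the curves $dz/dY=-v$, and its Jacobian
obeys the continuity equation $\pd_Yf=\nabla\cdot(vf)$. By
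\eq{transport} so does $e^{2S^{(1)}}$. Both equal one at $Y=0$, so
\begin{align}\label{jac}
  e^{2S^{(1)}}=\det(\pd z_-/\pd z).
\end{align}
Along the same curves $z_+=2z-z_-$ starts at $z_-$ and moves according
to $dz_+/dY=iJ(\nabla\Omega)(z_+)$, which conserves $\Omega$.
Linearizing \eq{HJ} gives
$(\pd_Y-v\cdot\nabla)\,\delta S^{(0)}=\delta\Omega(z_+)$, and hence
\begin{align}\label{var}
  \delta S^{(0)}=\int_0^YdY'\,\delta\Omega\big(z_+(Y')\big).
\end{align}

Now take $\Omega=a\chi_0$ with one-loop running, $a=1/(\beta_2\tau)$
and $\tau=t+{\rm const}$. We may assume $\chi_0(\nu)\ne0$, since the
remaining points follow by continuity. Guided by the saddle point of
\cite{CCSS}, consider the stationary value in $E$ and $p$ of
\begin{align}
  S^{(0)}=EY-2p\,\tau+\frac{X}{\beta_2E},\qquad
  X=\int_{-p}^pdq\,\chi_0(\nu+iq).
\end{align}
The stationarity conditions are $E=a\bc$ and $X=\beta_2E^2Y$, which
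together give \eq{p}. The stationary value is
$2(\zeta\bc-p)/(\beta_2a)$. It vanishes at $Y=0$, and its derivatives
are
\begin{align}\label{dS}
  \pd_YS^{(0)}=E,\qquad \pd_tS^{(0)}=-2p,\qquad
  \pd_\nu S^{(0)}=-i\,\frac{\chi_+-\chi_-}{\beta_2E}.
\end{align}
The points $z_\pm$ therefore have coordinates
$\tau_\pm=\chi_\pm/(\beta_2E)$ and $\nu_\pm=\nu\pm ip$. Hence
$\Omega(z_+)=E$, and \eq{HJ} is satisfied.

To evaluate \eq{jac} we use $\nu_\pm$ as coordinates at fixed $Y$.
Then $dE/E=dX/2X=-i(\chi_+d\nu_+-\chi_-d\nu_-)/2X$ and
$\tau=\bc/(\beta_2E)$, so that
\begin{align}
  \frac{\pd(\tau_-,\nu_-)}{\pd(\nu_+,\nu_-)}
  =\frac{i\,\chi_+\chi_-}{2\beta_2EX},\qquad
  \frac{\pd(\tau,\nu)}{\pd(\nu_+,\nu_-)}
  =\frac{i\,(\bc^2-X\pd_p\bc)}{2\beta_2EX}.
\end{align}
With $X=\zeta\bc^2$, their ratio is the argument of the square root in
\eq{resum}.

It remains to include $\chi_1$ and $\beta_3$. Let $\tilde a$ be the
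one-loop coupling which equals $a$ at the point where $S$ is
evaluated. To first order in $\beta_3$ the true coupling is
$\tilde a-(\beta_3/\beta_2)\,\tilde a^2\ln(\tilde a/a)$, so
\begin{align}
  \delta\Omega=\tilde a^2\Big[\chi_1-\frac{\beta_3}{\beta_2}\,
  \chi_0\ln\frac{\tilde a}{a}\Big].
\end{align}
On the trajectory the Mellin variable is $\nu+iq$ with $q$ running
from $-p$ to $p$. There $\tilde a=a\bc/\chi_0(\nu+iq)$ and
$dq=\beta_2\tilde a^2\chi_0(\nu+iq)\,dY'$. Equation~\eqref{var} then
gives the integral in \eq{resum}.

\section*{Appendix B: Four-line graphs}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

At N$^4$LO these graphs are needed only for $\Omega=a\chi_0$ with
one-loop running. They have $r=2,3,4$ or $5$ vertices.

The graphs with $r=5$ are trees. Solving \eq{p} by iteration gives
\begin{align}
  p=\frac{\zeta\chi_0}{2}\Big(1-\frac{5\zeta^2}{24}\chi_0\chi_0''
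  +\ldots\Big),\qquad
  \bc=\chi_0-\frac{\zeta^2}{8}\chi_0^2\chi_0''
  +\frac{\zeta^4}{384}\big(\chi_0^4\chi_0''''+20\chi_0^3\chi_0''^2\big)
  +\ldots
\end{align}
Integrating $\pd_YS^{(0)}=a\bc$ yields the $y^5$ term of \eq{W}.

The graphs with $r=4$ have one loop. With
$\eta=(\chi_+-\chi_-)/(2i\bc)$ we have
$2S^{(1)}=\ln(1+\eta^2)-\ln(1-\zeta\pd_p\bc)$, where
\begin{align}
  \eta&=\frac{\zeta}{2}\chi_0'
  -\frac{\zeta^3}{48}\big(2\chi_0\chi_0'\chi_0''+\chi_0^2\chi_0'''\big)
  +\ldots,\notag\\
  -\zeta\pd_p\bc&=\frac{\zeta^2}{2}\chi_0\chi_0''
  -\frac{\zeta^4}{48}\big(5\chi_0^2\chi_0''^2+\chi_0^3\chi_0''''\big)
  +\ldots
\end{align}
The order $\zeta^4$ of $S^{(1)}$ gives the $y^4$ term.

For $r=2,3$ we use $\pd_t^ja=j!\,(-\beta_2a)^ja$ in \eq{g}, which gives
\begin{align}\label{moments}
  \Omega^{\star r}=a^r\prod_{l=1}^r\Big[1-\frac{i\beta_2a}{2}
  \Big(\sum_{j<l}\pd_j-\sum_{j>l}\pd_j\Big)\Big]^{-1}
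  \chi_0(\nu_1)\cdots\chi_0(\nu_r),\qquad\pd_j\equiv\pd_{\nu_j}.
\end{align}
Denote the four-derivative term by $a^r(\beta_2a/2)^4T_r$. For $r=3$
the corresponding operator is $5d^4+6d^2\Pi+\Pi^2$, with
$d=\pd_1-\pd_3$ and $\Pi=(\pd_1+\pd_2)(\pd_2+\pd_3)$. We find
\begin{align}
  T_2=2\chi_0\chi_0''''-2\chi_0'\chi_0'''+\chi_0''^2,\qquad
  T_3=11\chi_0^2\chi_0''''-12\chi_0\chi_0'\chi_0'''
  +33\chi_0\chi_0''^2-16\chi_0'^2\chi_0'' .
\end{align}
The coefficients of $Y^2$ and $Y^3$ in $S=\ln g$ are
$(\Omega^{\star2}-\Omega^2)/2$ and
$(\Omega^{\star3}-3\Omega\,\Omega^{\star2}+2\Omega^3)/6$. They
contribute $y^2T_2/32$ and $y^3(T_3-3\chi_0T_2)/96$ to $W$, which
completes \eq{W}.

As a check, substitute $e^\nu$ for $\chi_0$ and set $\nu=0$. Then
\eq{moments} becomes
$a^r\prod_l[1-\frac i2\beta_2a(2l-r-1)]^{-1}$. Taking the logarithm of
$g$ directly gives $W=y^2/32+13y^3/96+15y^4/192+21y^5/1920$, in
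agreement with \eq{W}.

\section*{Appendix C: Error bounds for the convergent representation}
\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}

For a polynomial beta function, $x=1/a$ obeys
$dx/dL=\beta_2+{\cal O}(1/x)$. Integrating along rays from a large
real $L_0$ shows that $x$ is analytic for ${\rm Re}\,L\ge L_0$, with
$x=\beta_2L+{\cal O}(\ln|L|)$. Therefore
$a^{m+1}-\delta_{m0}/(\beta_2L)={\cal O}(|L|^{-2}\ln|L|)$, and the
inverse Laplace transform gives \eq{laplace} with
$|A_m|\le{\rm const}\times e^{L_0u}$. We absorb the factor $e^{L_0u}$
into the definition of $\Lambda$.

Fix $N\ge1$ and consider the term of \eq{sigconv} with given $r\ge1$
and given orders $m_1,\ldots,m_r$ of the kernel. (The $r=0$ term is
the same as in \eq{sigall}.) Apart from
$\prod_jA_{m_j}(u_j)e^{-u_jL}$, its dependence on the $u_j$ is
$\theta(u_0-U)f(1)$, where
\begin{align}
  f(\lambda)=\Phi_1\Big(\nu+\frac{i\lambda U}{2}\Big)\,
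  \Phi_2\Big(-\nu+\frac{i\lambda U}{2}\Big)
  \prod_{j=1}^r\omega_{m_j}(\nu+i\lambda q_j).
\end{align}
By Cauchy's estimates our assumptions also bound the first $N$
derivatives of each factor. After enlarging $b(\nu)$ we thus have
\begin{align}
  |f^{(k)}(\lambda)|\le a^2e^{-c|\nu|}\,b^r\,[(r+2)U]^k,\qquad k\le N,
\end{align}
with some $c>0$. This holds for $0\le\lambda\le1$ if $U\le u_0$, and
for $\lambda=0$ at any $U$. We use Taylor's theorem for $U\le u_0$,
and $U^k\le U^N/u_0^{N}$ for $U>u_0$, to obtain for all $U$
\begin{align}\label{taylor}
  \Big|\theta(u_0-U)f(1)-\sum_{k<N}\frac{f^{(k)}(0)}{k!}\Big|
  \le C_N\,a^2e^{-c|\nu|}\,b^r\,[(r+2)U]^N .
\end{align}

Each $f^{(k)}(0)$ is a homogeneous polynomial of degree $k$ in the
$u_j$, and $\int du\,u^je^{-uL}A_m=(-\pd_t)^ja^{m+1}$. The subtracted
sum therefore integrates exactly to those terms of Eqs.~\eqref{sigall}
and \eqref{g} which have fewer than $N$ derivatives in $t$. These
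terms add up to $e^{Y\Omega}$ times a polynomial in $a$ and $y$, and
they agree with the first $N$ orders of \eq{sigall} up to relative
order $a^N$.

For the remainder, we absorb the bounds on $A_m$ and the finite sums
over $m_j$ into $b$. Integrating \eq{taylor} over the $u_j$ and
summing over $r$ gives at most
\begin{align}
  C_N\,a^2e^{-c|\nu|}\sum_{r\ge1}\frac{(bY)^r}{r!}\,(r+2)^N\,
  \frac{(r+N-1)!}{(r-1)!\,L^{r+N}}
  \le\frac{C_N'\,a^2}{L^N}\,e^{-c|\nu|+2bY/L}.
\end{align}
At fixed $aY$ the ratio $Y/L$ is bounded, and $b$ grows only
logarithmically, so the $\nu$-integral converges. This proves the
first statement after \eq{sigconv}.

Finally, by \eq{bound}, raising the cutoff changes $\sigma_{u_0}$ by
at most
\begin{align}
  {\rm const}\times\frac{a^2}{Q_1Q_2}\,e^{-u_0L}
  \int d\nu\;bY\,e^{-c|\nu|+2\sqrt{bY}} .
\end{align}
For any small $\kappa>0$ we have
$\sqrt b\le{\rm const}\times(1+|\nu|)^\kappa$, so at large $Y$ the
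integral is bounded by $\exp[{\rm const}\times Y^{1/(2-2\kappa)}]$.
For $Y\le L^{2-\epsilon}$ and $\kappa<\epsilon/2$ this is $e^{o(L)}$,
which proves the second statement.

\end{document}
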